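\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\topn}{\mathrm{top}}
\newcommand{\E}{\mathbb{E}}

\title{The approximation threshold of register allocation\\
for programs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1998, Thorup showed that the number of registers needed by a program whose control-flow graph has treewidth $k$ can be approximated within a factor $\lfloor k/2\rfloor+1$. We show that the right dependence on $k$ is logarithmic. For every fixed $k$ and $\varepsilon>0$, a deterministic polynomial-time allocator uses at most $1+\ln(k+1)+\varepsilon$ times the optimal number of registers, plus a term logarithmic in the size $N$ of the program. This term can be removed in time $N^{O(\log\log N)}$. Conversely, for all large $k$, a factor $(1-\varepsilon)\ln k$ is NP-hard to achieve, even with an additive term $o(\sqrt N)$. We also relate the factor to the degree of the running time. Time $N^{O(s)}$ gives a factor $O((k/s)\log 2s)$, and under Gap-ETH a factor $\Omega(k/s)$ is unavoidable. Thus Thorup's linear factor has the best possible order when the degree is independent of $k$.
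\end{abstract}

\section{Introduction}\label{s:intro}

How much does structured control flow help a register allocator? Without any restriction on control flow, every graph is the interference graph of some program~\cite{Chaitin81}. Minimizing the number of registers is then as hard as graph coloring, for which no useful approximation exists unless $\mathrm{P}=\mathrm{NP}$~\cite{Zuckerman07}.

Programs written by people are more regular than this. Kannan and Proebsting~\cite{KP98} obtained a factor $2$ for series-parallel control flow. Thorup~\cite{Thorup98} identified treewidth as the relevant parameter. He showed that goto-free programs have control-flow graphs of small treewidth, and that treewidth $k$ allows a factor $\lfloor k/2\rfloor+1$, however many registers are needed. For goto-free C, where the treewidth is at most $7$~\cite{KLS20}, this factor is $4$. To our knowledge, the linear dependence on $k$ has been neither improved nor shown to be necessary.

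This article determines the best asymptotic approximation ratio achievable in polynomial time for fixed $k$: it is $(1+o(1))\ln k$, unless $\mathrm{P}=\mathrm{NP}$. Here ``asymptotic'' allows an additive term logarithmic in the size of the program. Our ratio $1+\ln(k+1)+\varepsilon$ is below Thorup's for every $k\ge4$. For goto-free C it is less than $3.08$.

The allocator works in two phases. It first fills registers one at a time, each time choosing a set of variables that lowers the register pressure most where the pressure is highest. After about $\ln k$ times the optimal number of registers have been filled, the pressure has dropped by a factor $k$ at every program point. The remaining variables are then cheap to color greedily.

The matching lower bound starts from the ideas that give the $\ln n$ threshold for set cover~\cite{LY94,Feige98}. These do not apply directly, because a register can hold any variables that are \emph{pairwise} compatible, and in the usual hard instances almost any two elements of a gadget lie in a common set. We build instances in which pairwise compatibility forces membership in a single set, without losing anything in the leading constant.

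The degree of our allocator's running time grows with $k$. We show that this is necessary under the gap version of the exponential time hypothesis (Gap-ETH), and we determine the trade-off between degree and ratio up to a factor logarithmic in the degree.

Section~\ref{s:framework} defines the problem and states the results. Section~\ref{s:infra} collects the tools shared by the proofs. Section~\ref{s:alloc} presents the allocator, and sections~\ref{s:np} and~\ref{s:eth} prove the two lower bounds. Section~\ref{s:discussion} describes what remains open. We review related work in section~\ref{s:related} and conclude in section~\ref{s:conclusions}.

\section{General framework}\label{s:framework}

\subsection{Programs and allocations}

A \emph{program} is a directed graph with an entry node. Its nodes are the program points, and a node with several outgoing edges is a multiway branch. Each edge carries an instruction, which first \emph{uses} some variables and then \emph{defines} some variables. We write $n$ for the number of nodes and $N\ge2$ for the total size of the program.

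A variable $x$ is \emph{live} at a node $v$ if some path from $v$ ends with an edge that uses $x$, and no earlier edge of this path defines $x$. The \emph{live range} of $x$ is the set of nodes where $x$ is live. As in~\cite{Thorup98}, we assume that every live range is nonempty and connected in the underlying undirected graph. Separate components of a live range are treated as separate variables. We write $\X$ for the set of variables, and $v\in x$ to mean that $x$ is live at $v$.

\begin{definition}[Allocation]
Two distinct variables \emph{interfere} if they are live at a common node. A set of variables is \emph{independent} if no two of them interfere. An \emph{allocation} is a partition of $\X$ into independent sets, called registers or colors. The least number of registers in an allocation is written $\chi$.
\end{definition}

\begin{definition}[Load]
For $R\subseteq\X$, let $\lambda_R(v)$ be the number of variables of $R$ that are live at $v$, and let $\load(R)=\max_v\lambda_R(v)$.
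\end{definition}

Clearly $\load(\X)\le\chi$. Our algorithms use nothing about live ranges except their connectedness, so they color any family of connected subgraphs. Our lower bounds hold for the live ranges of actual programs.

\subsection{Width}

A \emph{tree decomposition} of a graph is a tree $T$ with a set $\beta(t)$ of graph nodes, called a bag, at each $t\in T$. The two ends of every edge must lie in a common bag, and the bags containing any given node must form a nonempty subtree. Its width is the size of the largest bag minus one.

A \emph{program of width $k$} is a program together with a rooted tree decomposition of its underlying undirected graph, with $O(n)$ bags and width at most $k$. For fixed $k$, such a decomposition can be found in linear time whenever one exists~\cite{Bodlaender96}.

\subsection{Notions of approximation}

\begin{definition}[Ratios]
Fix $k$. An allocator for programs of width $k$ has \emph{ratio} $\rho$ if it always uses at most $\rho\chi$ registers. It has \emph{asymptotic ratio} $\rho$ if it always uses at most $\rho\chi+O(\log N)$ registers. It has \emph{weak ratio} $\rho$ if it always uses at most $\rho\chi+a(N)$ registers, for some nondecreasing function $a(N)=o(\sqrt N)$.
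\end{definition}

Each notion implies the next. We prove our upper bounds for the first two and our lower bounds for the third.

\subsection{Summary of results}

\begin{theorem}\label{t:upper}
Fix a rational $\eta\in(0,1]$. For integers $1\le s\le k+1$, there is a deterministic allocator for programs of width $k$ that runs in time $N^{O(s)}$ and uses at most
\[
(1+\eta)\left\lceil\frac{k+1}{s}\right\rceil(1+\ln s)\,\chi\;+\;(k+1)\log_{1+\eta}n\;+\;1
\]
registers. The constant in the exponent does not depend on $k$.
\end{theorem}

\begin{corollary}\label{c:upper}
Fix $k$ and $\varepsilon>0$. On programs of width $k$, the value $1+\ln(k+1)+\varepsilon$ can be achieved as an asymptotic ratio in polynomial time, and as a ratio in time $N^{O(\log\log N)}$.
\end{corollary}

\begin{theorem}\label{t:np}
For every $\varepsilon>0$ there is $k_0$ such that, for every $k\ge k_0$, no polynomial-time allocator for programs of width $k$ has weak ratio $(1-\varepsilon)\ln k$, unless $\mathrm{P}=\mathrm{NP}$.
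\end{theorem}

\begin{theorem}\label{t:eth}
Assume Gap-ETH. There is a constant $\gamma>0$ such that, for all integers $c\ge1$ and $k\ge c/\gamma$, no allocator for programs of width $k$ runs in time $O(N^c)$ and has weak ratio $\gamma k/c$. In particular, no allocator with running time $f(k)\,N^{O(1)}$ has ratio $o(k)$.
\end{theorem}

Both lower bounds hold for programs without loops.

\section{Infrastructure}\label{s:infra}

\subsection{Variables on the decomposition tree}

Consider a program of width $k$. A variable is \emph{present} at $t\in T$ if it is live at some node of $\beta(t)$. Let $\X_t$ be the set of variables present at $t$, and let $T_x$ be the set of tree nodes where $x$ is present.

Since the live range of $x$ is connected, $T_x$ is a subtree of $T$. We write $\topn(x)$ for its node nearest to the root. Two interfering variables are present at a common tree node. Moreover,
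\begin{equation}\label{e:bag}
|R\cap\X_t|\le(k+1)\,\load(R)\qquad\text{for all $R\subseteq\X$ and $t\in T$.}
\end{equation}
The next lemma is the usual greedy coloring of subtrees of a tree~\cite{Gavril74}.

\begin{lemma}\label{l:greedy}
Every $R\subseteq\X$ can be colored in polynomial time with at most $(k+1)\,\load(R)$ colors, in such a way that variables present at a common tree node get different colors.
\end{lemma}

\begin{proof}
Process the variables by nondecreasing depth of $\topn(x)$. Suppose that $y$ precedes $x$ and that both are present at $t$. Then $\topn(x)$ lies on the path from $\topn(y)$ to $t$, so $y$ is present at $\topn(x)$. By~\eqref{e:bag}, fewer than $(k+1)\,\load(R)$ variables constrain the color of $x$.
\end{proof}

\subsection{Thin sets}

\begin{definition}[Thin set]
An independent set $I$ is \emph{$s$-thin} if $|I\cap\X_t|\le s$ for all $t\in T$.
\end{definition}

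\begin{lemma}\label{l:split}
Every independent set is a union of $\lceil(k+1)/s\rceil$ sets that are $s$-thin.
\end{lemma}

\begin{proof}
An independent set has load at most $1$. Lemma~\ref{l:greedy} therefore splits it into at most $k+1$ classes, each having at most one member present at any tree node. The union of any $s$ of these classes is $s$-thin.
\end{proof}

\begin{lemma}\label{l:dp}
Given $R\subseteq\X$ and weights $w:R\to\mathbb{Q}$, an $s$-thin subset of $R$ of maximum weight can be found with $N^{O(s)}$ arithmetic operations.
\end{lemma}

\begin{proof}
A \emph{state} at $t$ is an independent set $I_t\subseteq R\cap\X_t$ with at most $s$ members. States at adjacent tree nodes $t,t'$ \emph{agree} if $I_t\cap\X_{t'}=I_{t'}\cap\X_t$.

An $s$-thin set $I$ gives the agreeing family $I_t=I\cap\X_t$. Conversely, take an agreeing family and let $I$ be its union. Since each $T_x$ is connected, $I\cap\X_t=I_t$ for all $t$. The set $I$ is independent, because two interfering variables are present at a common node. So $I$ is $s$-thin.

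We count the weight of $x$ at $\topn(x)$ and compute, from the leaves up,
\[
f_t(I_t)=\sum_{x\in I_t,\ \topn(x)=t}w(x)\;+\sum_{t'\text{ child of }t}\ \max_{I_{t'}\text{ agreeing with }I_t}f_{t'}(I_{t'}).
\]
The largest value at the root is the optimum, and a set attaining it is recovered by tracing the maxima. There are at most $(N+1)^s$ states per tree node.
\end{proof}

The same recursion solves the whole problem when the load is small. This was shown by Bodlaender, Gustedt and Telle~\cite{BGT98}.

\begin{lemma}\label{l:exact}
An optimal allocation can be found in time $B^{O(B)}N^{O(1)}$, where $B=(k+1)\,\load(\X)$.
\end{lemma}

\begin{proof}
By lemma~\ref{l:greedy}, $\chi\le B$. For each $c\le B$, take as states at $t$ the proper $c$-colorings of $\X_t$. There are at most $B^B$ of them by~\eqref{e:bag}. Adjacent states agree if they coincide on their common variables. As above, agreeing families correspond to proper $c$-colorings of $\X$, and their existence is decided from the leaves up.
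\end{proof}

\subsection{From graphs to programs}

Both lower bounds produce a graph that is covered by few cliques. The following lemma turns such a graph into a program.

\begin{lemma}\label{l:program}
Let $\Gamma$ be a graph with $M$ vertices, partitioned into nonempty cliques $C_1,\dots,C_K$. There is an acyclic program of width $K+1$ and size $O(M^2)$ whose interference graph is $\Gamma$. It can be constructed in time $O(M^2\log M)$.
\end{lemma}

\begin{proof}
The variables are the vertices of $\Gamma$. The program has an entry node, an exit node, and \emph{hubs} $h_1,\dots,h_K$. It is completed as follows.
\begin{itemize}
\item For each $i$, a path from the entry to $h_i$ defines the variables of $C_i$ one after the other. A path from $h_i$ to the exit uses them one after the other.
\item For each edge $xy$ of $\Gamma$ with $x\in C_i$, $y\in C_j$ and $i\ne j$, there is a node $p_{xy}$. An edge from $h_i$ to $p_{xy}$ defines $y$. An edge from $h_j$ to $p_{xy}$ defines $x$. An edge from $p_{xy}$ to the exit uses $x$ and $y$.
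\end{itemize}
The variables live at $p_{xy}$ are $x$ and $y$. Those live at $h_i$ are exactly the members of $C_i$, since a path from $h_i$ that uses a variable outside $C_i$ defines it first. Only members of $C_i$ are live on the two paths attached to $h_i$, and nothing is live at the entry or the exit. Hence the interference graph is $\Gamma$.

The live range of $x\in C_i$ consists of a path through $h_i$ and of nodes $p_{xy}$ adjacent to $h_i$, so it is connected. Deleting the hubs leaves a forest. Adding all hubs to every bag of a width-$1$ decomposition of this forest gives width $K+1$.
\end{proof}

\section{The allocator}\label{s:alloc}

Throughout this section, $b=1+\eta$ and $d=\lceil(k+1)/s\rceil$. We assume that $\X$ is nonempty.

\subsection{The algorithm}

Let $R_0=\X$. As long as $R_j$ is nonempty, give each $x\in R_j$ the weight
\[
w_j(x)=\sum_{v\in x}b^{\lambda_{R_j}(v)},
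\]
find an $s$-thin set $I_{j+1}\subseteq R_j$ of maximum weight by lemma~\ref{l:dp}, and put $R_{j+1}=R_j\setminus I_{j+1}$. All weights are positive, so the process stops with $R_J=\emptyset$ for some $J\le N$.

Each $j\le J$ yields a candidate allocation: the registers $I_1,\dots,I_j$, together with the coloring of $R_j$ given by lemma~\ref{l:greedy}. This candidate has at most
\begin{equation}\label{e:candidate}
j+(k+1)\,\load(R_j)
\end{equation}
registers. The algorithm returns the best candidate. The weights have polynomially many bits, so the running time is $N^{O(s)}$.

\subsection{Decay of the load}

A single round need not lower the maximum load at all. We measure progress with a smoothed version of it. For $R\subseteq\X$, let
\[
\Phi(R)=\sum_v b^{\lambda_R(v)},\qquad \Lambda(R)=\log_b\frac{\Phi(R)}{n}.
\]
Since $n\le\Phi(R)$ and $b^{\load(R)}\le\Phi(R)\le n\,b^{\load(R)}$, we have
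\begin{equation}\label{e:soft}
0\le\Lambda(R)\le\load(R)\le\Lambda(R)+\log_b n.
\end{equation}

\begin{lemma}\label{l:decay}
Let $h=b\,d\,\chi$. For all $j<J$, $\Lambda(R_{j+1})\le e^{-1/h}\Lambda(R_j)$.
\end{lemma}

\begin{proof}
Write $R$, $I$, $w$, $\Phi$, $\Lambda$ for $R_j$, $I_{j+1}$, $w_j$, $\Phi(R_j)$, $\Lambda(R_j)$. At most one variable of $I$ is live at any node. Removing $I$ therefore divides by $b$ the term of each node where such a variable is live, and leaves the other terms unchanged. Hence
\[
\Phi(R\setminus I)=\Phi-\frac{\eta}{b}\,w(I).
\]
Put $y_v=b^{\lambda_R(v)}$. By convexity of $y\mapsto y\log_b y$,
\[
w(R)=\sum_v\lambda_R(v)\,b^{\lambda_R(v)}=\sum_v y_v\log_b y_v\ \ge\ \Phi\log_b\frac{\Phi}{n}=\Phi\Lambda.
\]
The set $R$ is a union of $\chi$ independent sets. By lemma~\ref{l:split} it is a union of $d\chi$ sets that are $s$-thin, so $w(I)\ge\Phi\Lambda/(d\chi)$. It follows that
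\[
\Phi(R\setminus I)\le\Phi\,(1-\eta\Lambda/h)\le\Phi\,e^{-\eta\Lambda/h}.
\]
Taking logarithms and using $\ln b\le\eta$, we get
\[
\Lambda(R\setminus I)\le\Lambda-\frac{\eta\Lambda}{h\ln b}\le\Bigl(1-\frac1h\Bigr)\Lambda\le e^{-1/h}\Lambda.\qedhere
\]
\end{proof}

\subsection{The approximation guarantee}

\begin{proof}[Proof of theorem~\ref{t:upper}]
Let $j=\lceil h\ln s\rceil$. If $J<j$, the last candidate has at most $h\ln s$ registers, which is within the claimed bound.

Otherwise, $\Lambda(R_0)\le\load(\X)\le\chi$, and lemma~\ref{l:decay} gives $\Lambda(R_j)\le\chi/s$. By~\eqref{e:candidate} and~\eqref{e:soft}, candidate $j$ has at most
\[
h\ln s+1+\frac{k+1}{s}\,\chi+(k+1)\log_b n\ \le\ b\,d\,(1+\ln s)\,\chi+(k+1)\log_b n+1
\]
registers.
\end{proof}

\begin{proof}[Proof of corollary~\ref{c:upper}]
Take $s=k+1$, and choose $\eta$ with $\eta\,(1+\ln(k+1))\le\varepsilon/2$. Theorem~\ref{t:upper} gives at most $(1+\ln(k+1)+\varepsilon/2)\chi+c\ln N$ registers, where $c$ depends only on $k$ and $\varepsilon$. This proves the first claim.

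If $\load(\X)\ge(2c/\varepsilon)\ln N$, the additive term is at most $\varepsilon\chi/2$. Otherwise we apply lemma~\ref{l:exact} with $B=O(\log N)$, which finds an optimal allocation in time $N^{O(\log\log N)}$.
\end{proof}

\section{The lower bound for polynomial time}\label{s:np}

\subsection{The source problem: label cover}

An instance of label cover consists of a bipartite graph with sides $V$ and $W$, label sets $A$ and $B$, and a map $\pi_{vw}:A\to B$ for every edge $vw$. A labeling gives each vertex of $V$ a label in $A$ and each vertex of $W$ a label in $B$. It satisfies the edge $vw$ if $\pi_{vw}$ maps the label of $v$ to the label of $w$. The \emph{value} of the instance is the largest fraction of edges that a labeling satisfies.

The following standard fact comes from the PCP theorem~\cite{ALMSS98} and parallel repetition~\cite{Raz98}, applied to 3-CNF formulas with five occurrences per variable~\cite[section~2]{Feige98}.

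\begin{fact}\label{f:lc}
There is a constant $C$ such that, for every $\delta\in(0,1/2]$, it is NP-hard to distinguish instances of value $1$ from instances of value at most $\delta$. This holds for simple graphs in which each side is regular, and in which both degrees, $|A|$ and $|B|$ are at most $\delta^{-C}$.
\end{fact}

Fix $\varepsilon\in(0,1/4)$ and put $r=\lceil4/\varepsilon\rceil+1$. For an integer $q$, define
\begin{gather*}
\ell=r\,(1-\varepsilon/2)\ln q,\qquad
\delta=\frac{\varepsilon}{4r^2\ell^2},\qquad
\Delta=\lceil\delta^{-C}\rceil,\\
D=r\Delta,\qquad Q=2q\Delta,\qquad m=8q\Delta^2(QD)^2.
\end{gather*}
As $q$ grows, $\Delta$ and $D$ are bounded by a fixed power of $\ln q$. We take $q$ large enough that $\delta\le1/2$ and
\begin{equation}\label{e:large}
qD\,e^{-q/3}\le\frac14,\qquad\qquad\frac{\varepsilon}{8}\,q^{\varepsilon/4}>9\Delta^2+\Delta\ln q.
\end{equation}
All these parameters are constants, independent of the instance.

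Consider an instance as in fact~\ref{f:lc}, for this $\delta$. We have $|V|\le\Delta|W|$ and $|W|\le\Delta|V|$. By regularity, a uniform neighbor of a uniform $w\in W$ is uniform in $V$, and the two form a uniform edge.

\subsection{Slots and elements}

We write $[m]$ for $\{1,\dots,m\}$. A \emph{slot} is a triple in $S=V\times A\times[m]$. Thus there are $m$ copies of each choice of a label for a vertex of $V$. An \emph{element} is a set of slots. Elements will become variables, and the elements that contain a given slot will be allowed to share a register.

\begin{definition}[Random element]\label{d:element}
For $w\in W$, a \emph{random element at $w$} is obtained from the following independent uniform choices: neighbors $v_1,\dots,v_r$ of $w$, with repetition allowed; a function $g:B\to[r]$; and a function $\iota:V\times A\to[m]$. The element is
\[
z=\bigl\{\,(v_j,\,a,\,\iota(v_j,a))\ :\ j\in[r],\ a\in A,\ g(\pi_{v_jw}(a))=j\,\bigr\}.
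\]
For $P\subseteq S$, let $\mu_w(P)$ be the probability that $z\cap P=\emptyset$.
\end{definition}

An element has at most $D$ slots. They all lie among the at most $\Delta^2m$ slots whose first component is a neighbor of $w$, which we call the slots \emph{around} $w$. Only the values of $\iota$ at neighbors of $w$ matter, so the distribution of $z$ comes from a sample space of constant size. Because of $\iota$, a given slot belongs to $z$ with probability at most $1/m$, and two given distinct slots both belong to $z$ with probability at most $1/m^2$.

\begin{lemma}\label{l:yes}
If the instance has value $1$, some set of $m|V|$ slots meets every element that definition~\ref{d:element} can produce.
\end{lemma}

\begin{proof}
Let $\sigma$ be a labeling that satisfies all edges, and take all slots $(v,\sigma(v),i)$. For an element at $w$, let $j=g(\sigma(w))$. Since $\pi_{v_jw}(\sigma(v_j))=\sigma(w)$, the element contains the slot $(v_j,\sigma(v_j),\iota(v_j,\sigma(v_j)))$.
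\end{proof}

\begin{lemma}\label{l:no}
If the instance has value at most $\delta$, then every $P\subseteq S$ with $|P|\le(1-\varepsilon)(\ln q)\,m|V|$ satisfies
\[
\frac1{|W|}\sum_{w\in W}\mu_w(P)\ \ge\ \frac{\varepsilon}{4}\,q^{-1+\varepsilon/4}.
\]
\end{lemma}

\begin{proof}
Choose $w$ uniformly and then a random element $z$ at $w$. The function $\iota$ determines a list of labels $L(v)=\{a:(v,a,\iota(v,a))\in P\}$ for each $v\in V$. Put $B_j=\pi_{v_jw}(L(v_j))$. Then $z$ misses $P$ if and only if, for every $j$, the function $g$ does not take the value $j$ on $B_j$.

\emph{The lists are often short.} Let $Y=\sum_j|L(v_j)|$. Each $v_j$ is uniform in $V$ and independent of $\iota$. Hence $\E\,Y=r|P|/(m|V|)\le r(1-\varepsilon)\ln q$. By Markov's inequality,
\[
\Pr[Y>\ell]\le\frac{1-\varepsilon}{1-\varepsilon/2}\le1-\frac{\varepsilon}{2}.
\]

\emph{Short lists rarely collide.} Say that $j\ne j'$ \emph{collide} if $L(v_j)$ and $L(v_{j'})$ both have at most $\ell$ members and $B_j\cap B_{j'}\ne\emptyset$. Fix $\iota$, and call $v$ \emph{short} if $1\le|L(v)|\le\ell$. Build a labeling by the following independent choices. Each short $v$ takes a uniform label from $L(v)$. Each $w$ picks a uniform neighbor $v'$; if $v'$ is short, $w$ draws a uniform $a'\in L(v')$ and takes the label $\pi_{v'w}(a')$. All other labels are arbitrary.

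For a uniform edge $vw$, the triple $(w,v,v')$ has the same distribution as $(w,v_j,v_{j'})$. Given a colliding triple, the edge is satisfied with probability at least $1/\ell^2$. No labeling satisfies more than a fraction $\delta$ of the edges, so $j$ and $j'$ collide with probability at most $\delta\ell^2$. The probability that some pair collides is therefore at most $r^2\delta\ell^2=\varepsilon/4$.

\emph{Conclusion.} With probability at least $\varepsilon/4$, we have $Y\le\ell$ and no collision. This event does not involve $g$. When it holds, the sets $B_j$ are pairwise disjoint and have at most $\ell$ members in total. The conditional probability that $z$ misses $P$ is then at least
\[
(1-1/r)^{\ell}\ \ge\ e^{-\ell/(r-1)}\ =\ q^{-(1-\varepsilon/2)\,r/(r-1)}\ \ge\ q^{-1+\varepsilon/4},
\]
since $r/(r-1)\le1+\varepsilon/4$.
\end{proof}

\subsection{Selecting the elements}

We now select a family of elements that behaves like a random sample but has no short cycles. Two members of a family are regarded as distinct even if they are equal as sets. The \emph{incidence graph} of a family is the bipartite graph that joins each element to its slots.

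\begin{lemma}\label{l:select}
One can compute in deterministic polynomial time, for each $w\in W$, a family $Z_w$ of at most $qm$ elements at $w$, such that their disjoint union $Z$ has the following properties.
\begin{enumerate}
\item Every slot belongs to at most $Q$ elements of $Z$.
\item The incidence graph of $Z$ has no cycle of length $4$ or $6$.
\item For all $w$ and all $P\subseteq S$, at least $\bigl(q\,\mu_w(P)/2-9\Delta^2\bigr)m$ elements of $Z_w$ miss $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the vertices $w$ one after the other. For each $w$ we choose a list of $qm$ elements at $w$ and scan it. An element is \emph{discarded} in two cases:
\begin{enumerate}
\item[(a)] one of its slots already belongs to $2q$ kept elements of this list;
\item[(b)] it would create a cycle of length $4$ or $6$ with the elements kept so far, from this list or from earlier ones.
\end{enumerate}
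The kept elements of the list form $Z_w$. A slot is around at most $\Delta$ vertices $w$, so properties 1 and 2 hold at all times, whatever lists we choose.

We claim that a list of $qm$ independent random elements at $w$ satisfies the following two conditions with positive probability, whatever the earlier choices were:
\begin{enumerate}
\item[(i)] at most $m$ elements are discarded;
\item[(ii)] for every $P$, at least $(q\,\mu_w(P)/2-8\Delta^2)m$ elements of the list miss $P$.
\end{enumerate}

Consider (i). Fix a position in the list and condition on the element there. For each of its at most $D$ slots, the number of other elements of the list that contain this slot is binomial with mean at most $q$. By the Chernoff bound, this number reaches $2q$ with probability at most $e^{-q/3}$. The expected number of discards of type (a) is thus at most $qmD\,e^{-q/3}\le m/4$, by~\eqref{e:large}.

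For type (b), condition instead on the elements kept before this position. The new element must contain two distinct slots that are joined by a path of length $2$ or $4$ in their incidence graph. There are at most $\Delta^2m$ choices for the first slot. By property 1, there are at most $QD+(QD)^2\le2(QD)^2$ choices for the second. Each pair is contained in the new element with probability at most $1/m^2$. The expected number of discards of type (b) is thus at most
\[
qm\cdot\Delta^2m\cdot2(QD)^2/m^2=m/4.
\]
By Markov's inequality, (i) fails with probability at most $1/2$.

Consider (ii). Only the slots of $P$ around $w$ matter, so there are at most $2^{\Delta^2m}$ sets $P$ to examine. If $q\,\mu_w(P)\le16\Delta^2$, there is nothing to prove. Otherwise, the number of elements that miss $P$ is binomial with mean $qm\,\mu_w(P)>16\Delta^2m$. By the Chernoff bound, it is below half its mean with probability at most $e^{-2\Delta^2m}$. So (ii) fails with probability at most $(2/e^2)^{\Delta^2m}<1/2$. This proves the claim.

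There are only a constant number of possible lists at $w$, and conditions (i) and (ii) can be checked in polynomial time. We therefore find a good list by exhaustive search. Together, (i) and (ii) give property 3.
\end{proof}

\subsection{The interference graph}

Let $H$ be the graph on $Z$ in which two elements are adjacent if they share a slot, and let $\Gamma$ be the complement of $H$. The independent sets of $\Gamma$ are the cliques of $H$.

\begin{lemma}\label{l:cliques}
In every clique of $H$ with at least two members, all members share a common slot.
\end{lemma}

\begin{proof}
Take two members $z,z'$ of the clique. Since there is no $4$-cycle, they share exactly one slot $\sigma$. Suppose that a third member $z''$ does not contain $\sigma$. It shares a slot $\tau$ with $z$ and a slot $\tau'$ with $z'$, both different from $\sigma$. We have $\tau\ne\tau'$, since otherwise $z$ and $z'$ would share two slots. Then $z,\sigma,z',\tau',z'',\tau$ is a $6$-cycle, a contradiction.
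\end{proof}

\begin{lemma}\label{l:gap}
If the instance has value $1$, then $\Gamma$ can be colored with $m|V|$ colors. If the instance has value at most $\delta$, then $\Gamma$ needs more than $(1-\varepsilon)(\ln q)\,m|V|$ colors.
\end{lemma}

\begin{proof}
In the first case, color each element by a slot that it shares with the set given by lemma~\ref{l:yes}. Elements of the same color are adjacent in $H$, hence not in $\Gamma$.

In the second case, suppose that $\Gamma$ has a coloring with $c\le(1-\varepsilon)(\ln q)\,m|V|$ colors. By lemma~\ref{l:cliques}, each color class either has a common slot or consists of a single empty element. Let $P$ contain one common slot from each class of the first kind. Then $|P|\le c$, and the number of elements of $Z$ that miss $P$ is at most
\[
c\le\Delta(\ln q)\,m|W|.
\]
On the other hand, by lemma~\ref{l:no} and property 3 of lemma~\ref{l:select}, this number is at least
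\[
\Bigl(\frac{\varepsilon}{8}\,q^{\varepsilon/4}-9\Delta^2\Bigr)m|W|.
\]
This contradicts~\eqref{e:large}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:np}]
The graph $H$ has maximum degree at most $DQ$. Coloring it greedily partitions $\Gamma$ into at most $DQ+1$ cliques. By lemma~\ref{l:program}, $\Gamma$ is the interference graph of an acyclic program of width $DQ+2=2rq\Delta^2+2$. Its size is $N=O(|Z|^2)=O(|V|^2)$.

Given $k$, choose $q=\lfloor k^{1-\varepsilon}\rfloor$. Recall that $\Delta$ is polylogarithmic in $q$. For all large $k$, the requirements on $q$ hold, the width is at most $k$, and $(1-\varepsilon)\ln q\ge(1-3\varepsilon)\ln k$.

Suppose that an allocator has weak ratio $(1-4\varepsilon)\ln k$. On the program built from an instance of value $1$, it uses at most $(1-4\varepsilon)(\ln k)\,m|V|+o(|V|)$ registers. This is at most $(1-3\varepsilon)(\ln k)\,m|V|$ once $|V|$ is large, and instances with bounded $|V|$ can be solved directly. On the program built from an instance of value at most $\delta$, it must use more than that number, by lemma~\ref{l:gap}. If the allocator runs in polynomial time, it therefore solves the NP-hard problem of fact~\ref{f:lc} in polynomial time. Since $\varepsilon$ is arbitrary, the theorem follows.
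\end{proof}

\section{The lower bound for a fixed exponent}\label{s:eth}

\subsection{The source problem: gap clique}

Gap-ETH asserts that, for some constants $\alpha,\alpha'>0$, no algorithm, even a randomized one, distinguishes in time $2^{\alpha n}$ between satisfiable 3-CNF formulas with $n$ variables and $O(n)$ clauses, and such formulas in which every assignment violates a fraction $\alpha'$ of the clauses. We use it only through the following theorem of Chalermsook et al.~\cite{CCK20}.

\begin{fact}\label{f:clique}
Assume Gap-ETH. There are constants $\delta_0,r_0>0$ such that, for all integers $q\ge r\ge r_0$, no algorithm running in time $O_{q,r}(\nu^{\delta_0r})$ distinguishes $\nu$-vertex graphs that have a clique of size $q$ from those that have no clique of size $r$.
\end{fact}

\subsection{The interference graph}

We turn one clique into a partition into cliques by taking all its translates in a group, following Lund and Yannakakis~\cite{LY94} and Khanna, Linial and Safra~\cite{KLS00}.

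Let $F$ be a graph with $\nu$ vertices, and let $p=\Theta(q\nu)$ be a prime larger than $\max(3,q\nu)$. Assign distinct values $\theta(i,u)\in\mathbb{F}_p$ to the pairs $(i,u)\in[q]\times V(F)$, and put
\[
\varphi(i,u)=\bigl(\theta(i,u),\ \theta(i,u)^2,\ \theta(i,u)^3\bigr)\in\mathbb{F}_p^3.
\]
By Newton's identities, a sum of three values of $\varphi$ determines the multiset of its three arguments.

Let $H$ be the graph on $[q]\times\mathbb{F}_p^3$ in which $(i,x)$ and $(j,y)$ are adjacent if $i\ne j$ and $x-y=\varphi(i,u)-\varphi(j,v)$ for some edge $uv$ of $F$. Let $\Gamma$ be the complement of $H$. It is partitioned into the $q$ cliques $\{i\}\times\mathbb{F}_p^3$.

\begin{lemma}\label{l:shift}
If $F$ has a clique of size $q$, then $\Gamma$ can be colored with $p^3$ colors. If $F$ has no clique of size $r\ge3$, then $\Gamma$ needs more than $qp^3/r$ colors.
\end{lemma}

\begin{proof}
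If $u_1,\dots,u_q$ form a clique of $F$, the sets $\{(i,\varphi(i,u_i)+x):i\in[q]\}$, for $x\in\mathbb{F}_p^3$, partition $H$ into $p^3$ cliques.

For the second claim, it is enough to show that a clique of size $r$ in $H$ gives one in $F$. Such a clique has the form $\{(i,x_i):i\in J\}$ with $|J|=r$. For each pair $\{i,j\}\subseteq J$, choose an edge $u_{ij}u_{ji}$ of $F$ with $x_i-x_j=\varphi(i,u_{ij})-\varphi(j,u_{ji})$. Summing around three distinct indices $i,j,l$ gives
\[
\varphi(i,u_{ij})+\varphi(j,u_{jl})+\varphi(l,u_{li})=\varphi(i,u_{il})+\varphi(j,u_{ji})+\varphi(l,u_{lj}).
\]
The two multisets of arguments coincide, so $u_{ij}=u_{il}$. Thus $u_{ij}$ depends only on $i$. These $r$ vertices are pairwise adjacent in $F$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:eth}]
Let $\kappa=\lceil r_0\rceil+\lceil7/\delta_0\rceil+3$ and $\gamma=1/(4\kappa)$. Given $c$ and $k\ge c/\gamma$, put $r=\kappa c$ and $q=k-1$. Then $q\ge r\ge\max(r_0,3)$ and $q/r\ge2\gamma k/c$.

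By lemma~\ref{l:program}, $\Gamma$ is the interference graph of an acyclic program of width $k$ and size $N=O(p^6)=O(\nu^6)$, which can be built in time $O(\nu^7)$. Suppose that an allocator runs in time $O(N^c)$ and has weak ratio $\gamma k/c$. If $F$ has a clique of size $q$, it uses at most $(\gamma k/c)\,p^3+o(p^3)$ registers. If $F$ has no clique of size $r$, it must use more than $2(\gamma k/c)\,p^3$.

For large $\nu$, this distinguishes the two cases in time $O(\nu^{7c})$. Since $7c\le\delta_0r$, this contradicts fact~\ref{f:clique}.
\end{proof}

\section{Discussion and perspectives}\label{s:discussion}

\subsection{On the additive term}

Corollary~\ref{c:upper} and theorem~\ref{t:np} determine the asymptotic ratio. For the ratio without an additive term, our result is slightly weaker. The allocator in the proof of corollary~\ref{c:upper} runs in polynomial time if the load is $O(\log N/\log\log N)$, and also if the load exceeds a suitable constant times $\log N$. Between these two thresholds it may take time $N^{O(\log\log N)}$. We do not know whether a ratio $o(k)$ is possible in polynomial time within this window.

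\subsection{On small widths}

The threshold $\ln k$ is sharp as $k$ grows. We do not determine the best ratio for any particular $k$. For $k\le3$, the factors of~\cite{KP98,Thorup98} are better than ours. Our allocator is also much slower than theirs, and we do not propose it for use in a compiler.

\subsection{On the exponent}

For time $N^{O(s)}$, theorem~\ref{t:upper} gives an asymptotic ratio $O((k/s)\log2s)$, while theorem~\ref{t:eth} gives a lower bound $\Omega(k/s)$. These bounds match when $s$ is constant. For $s=k+1$, theorem~\ref{t:np} shows that the logarithm is needed. We do not know whether it is needed for intermediate values of $s$.

\section{Related work}\label{s:related}

The closest results are the approximation algorithms of Kannan and Proebsting~\cite{KP98} and of Thorup~\cite{Thorup98}, whose formulation of the problem we follow. Exact allocation is NP-hard already when the control-flow graph is a cycle, since it then amounts to coloring circular arcs~\cite{GJMP80}. It takes linear time when both the width and the number of registers are fixed~\cite{BGT98}. Krause~\cite{Krause13} extended such dynamic programming to spill and coalescing costs. Programs in SSA form have chordal interference graphs and can be colored optimally~\cite{HGG06}. That approach inserts copies and so changes the set of variables, which is fixed in the problem studied here.

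The two-phase structure of our allocator is not new. Kumar~\cite{Kumar01} colors circular arcs by rounding a fractional coloring and then coloring the leftover arcs, whose load is small. His guarantee also requires the optimum to be large compared with a logarithm of the input size. Caragiannis et al.~\cite{CFKPR01} use a similar scheme for paths in trees of bounded degree, and Bansal, Caprara and Sviridenko~\cite{BCS09} develop it as a general method for covering problems. Replacing randomized rounding by a greedy algorithm with an exponential potential goes back to Raghavan~\cite{Raghavan88} and Young~\cite{Young95}. Sections~\ref{s:infra} and~\ref{s:alloc} carry these ideas over to arbitrary connected live ranges, and add the trade-off based on thin sets.

The function $g$ in definition~\ref{d:element} is a random partition system, as in the set cover reductions of Lund and Yannakakis~\cite{LY94} and Feige~\cite{Feige98}. Trevisan~\cite{Trevisan01} adapted Feige's reduction to sets of bounded size, using parameters of polylogarithmic size as we do. Sparsifying a hard instance at random to remove short cycles was done for label cover by Dinitz, Kortsarz and Raz~\cite{DKR16}. What section~\ref{s:np} adds is the copying of each label into $m$ slots, together with a deterministic selection of elements. This turns the covering constraints into pairwise ones and preserves the leading constant.

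\section{Conclusions}\label{s:conclusions}

For programs of fixed treewidth $k$, register allocation behaves like set cover with sets of size $k$. Its asymptotic approximation ratio in polynomial time is $(1+o(1))\ln k$, unless $\mathrm{P}=\mathrm{NP}$. The linear factor known since 1998 can therefore be improved exponentially. Under Gap-ETH, any improvement in its order of growth requires a running time whose degree grows with $k$.

\end{document}
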